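\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Hypothesis}{Light bulb hypothesis}

\def\eps{\epsilon}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\A{{\cal A}}

\title{Slow sites and the running time of phylogenetic reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the trade-off between sequence length and running time in the
reconstruction of a binary phylogeny on $n$ leaves. Edge lengths lie
between two arbitrary positive constants, and the rates of the sites are
drawn from an unknown distribution. Each site may have its own reversible
mutation model and its own edge lengths.

For Gamma distributed rates with shape $\alpha$, we reconstruct the whole
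tree from $\lambda\log n$ sites in time
$n^{1+O(\lambda^{-1/(1+\alpha)})}$. Thus a logarithmic number of sites
suffices for time $n^{1+\delta}$, for every $\delta>0$, and a
polylogarithmic number suffices for time $n(\log n)^{O(1)}$. The algorithm
finds the slow sites and then closes the set of sequences under local
medians.

We also give a reduction from Valiant's light bulb problem. If hashing is
optimal for that problem up to a constant factor in the excess exponent,
then the trade-off above is tight up to the constant in the $O$. Under the
same hypothesis, almost linear time reconstruction from short sequences is
impossible when the positive rates are bounded away from zero, however
small they are.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In phylogenetic reconstruction we are given aligned sequences of length $k$
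for $n$ species, and we look for the tree along which the sequences evolved;
see \cite{Felsenstein,SempleSteel} for background. When $n$ is in the
millions, both data and time are scarce. This is the motivation of Mossel's
paper on distorted metrics and forests \cite{MosselForests}, which asks for
algorithms that are economical in both. By counting trees, $k$ must be at
least of order $\log n$, and the time must be at least of order $n$.

Much is known about the sequence length when all sites evolve at one rate.
Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW} showed that polynomial
length suffices. Logarithmic length suffices for most of the edges
\cite{MosselForests}. It suffices for the whole tree when the edges are
shorter than a critical value \cite{MosselPhase,DMR,Roch}, and it does not
when they are long \cite{MosselPhase}.

Less is known about the time. King, Zhang and Zhou \cite{KZZ} showed that
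methods which see only distances between short sequences need nearly
quadratic time. Brown and Truszkowski \cite{BT} avoided this bound by
locality-sensitive hashing. For the two-state symmetric model, with
discretized edge lengths at most $g$ and $g$ below the critical value, they
use $O(\log n)$ sites and time $O(n^{1+\gamma(g)}\log^2n)$, where
$0<\gamma(g)<1$. For a fixed model this is a fixed power above linear.

In practice the sites evolve at different rates, and the standard choice is
to draw the rates from a Gamma distribution \cite{Yang}. In theory rate
variation has mostly appeared as an obstacle. With an unknown distribution
of rates, different trees may generate the same data \cite{SSH}. Mossel and
Roch \cite{MosselRoch} showed that large trees with bounded edge lengths can
nevertheless be reconstructed, in polynomial time and from sequences of
polynomial length.

We are left with the following problem: can the whole tree be reconstructed
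from short sequences in almost linear time, and how many sites are needed
for a given running time?

We show that the answer is governed by the slowest sites. Roughly speaking,
if there are at least of order $r^{-1}\log n$ sites of rate about $r$, then
the tree can be reconstructed in time $n^{1+O(r)}$. The edges need not be
short or discretized. The rates and their distribution are unknown, and the
sites need not share a mutation model or edge lengths. For Gamma rates with
shape $\alpha$ this gives
\begin{equation}\label{eq:intro}
k=\lambda\log n \ \mbox{ sites},\qquad
n^{1+O(\lambda^{-1/(1+\alpha)})}\ \mbox{ time}.
\end{equation}
At one end of the range we have the optimal order of sequence length and
time $n^{1+\delta}$. At the other we have $(\log n)^{2+\alpha}$ sites and
time $n(\log n)^{O(1)}$. To our knowledge this is the first guarantee of
near-linear time that holds for all tree shapes under a fixed standard model
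of sequence evolution.

We then show that a better trade-off would give a faster algorithm for the
{\em light bulb problem} \cite{LValiant}, in which one has to detect a
correlated pair among $N$ random vectors. For correlation $\rho$ close to
$1$, the known algorithms take time $N^{1+\Theta(1-\rho)}$ at best. If this
is optimal, then so is (\ref{eq:intro}), including the power $1/(1+\alpha)$.
Moreover, without arbitrarily slow sites there is then no almost linear
algorithm for short sequences. This applies in particular to the single rate
model of \cite{BT}.

The upper bounds are unconditional. The lower bounds are conditional on the
hardness of the light bulb problem. Our constants grow rapidly with the
ratio between the longest and the shortest edge, and we make no claim about
the practical performance of the algorithm as stated.

Several ingredients come from earlier work. Estimating the rate of a site
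from close pairs of leaves is due to \cite{MosselRoch}, and discarding fast
sites is a familiar heuristic \cite{BP}. Hashing \cite{IM} of reconstructed
ancestral sequences is due to \cite{BT}. Adding medians of nearby sequences
is the basis of the median-joining heuristic \cite{BFR}, and recursive
majority is used in \cite{MosselPhase,DMR}. The main new ingredients are an
analysis of medians that needs no independence between the ancestral
estimates, and the reduction.

The paper is organized as follows.
\begin{itemize}
\item
Section \ref{sec:def} defines the model and states the results.
\item
Section \ref{sec:medians} shows that on sites of rate about $\sigma$, every
sequence obtained by repeated local medians is a true ancestral sequence, up
to errors that occur at each site with probability $O(\sigma^2)$. This is
small compared with the effect of a single edge.
\item
Section \ref{sec:build} uses this to find all the ancestral sequences. The
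tree is their minimum spanning tree.
\item
Section \ref{sec:slow} finds the slow sites and completes the proof of the
upper bound.
\item
Appendix \ref{app:chains} contains standard estimates for reversible chains.
The reduction is in Appendix \ref{app:lower}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and main results}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $T$ is a tree with $n$ labeled leaves in which all internal
degrees are $3$. We write $\ell(u,v)$ for the number of edges between the
vertices $u$ and $v$. Logarithms are natural. Running times are for a random
access machine with unit cost arithmetic and sampling.

Fix constants $0<f\le g$ and $\kappa\ge2$, and a finite alphabet $\A$ with
at least two letters. A rate matrix $Q$ on $\A$ is {\em regular} if it is
reversible with respect to a distribution $\pi$ with
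$\min_x\pi(x)\ge1/\kappa$, and all eigenvalues of $-Q$, other than a simple
eigenvalue $0$, lie in $[1/\kappa,\kappa]$. Every irreducible reversible
rate matrix is regular for some $\kappa$.

\begin{Definition}\label{def:model}
Let $\nu$ be a probability distribution on $[0,\infty)$ with $\nu(\{0\})<1$.
An {\em alignment with rate distribution $\nu$} is generated on $T$ as
follows.
\begin{itemize}
\item
The rates $r_1,\ldots,r_k$ are drawn independently from $\nu$.
\item
For each site $i$, a regular matrix $Q_i$ and edge lengths $d_i(e)\in[f,g]$
are chosen arbitrarily, possibly depending on the rates.
\item
Given these parameters, the sites are independent. The letters $X_v(i)$ at
the vertices $v$ form a stationary Markov chain on $T$, with transition
matrix $\exp(r_id_i(e)Q_i)$ on the edge $e$.
\end{itemize}
The input consists of the sequences $X_v\in\A^k$ at the leaves.
\end{Definition}

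The usual GTR model with rates across sites is the case where $Q_i$ and
$d_i$ do not depend on $i$. The {\em CFN model} is the special case of the
latter in which $\A=\{-1,1\}$, $\pi$ is uniform, and the correlation across
the edge $e$ is $e^{-r_id(e)}$.

We say that an edge is {\em mutated} at site $i$ if its endpoints have
different letters there. The following facts are all that the algorithm uses
about the mutation process. They are proved in Appendix \ref{app:chains}.

\begin{Proposition}\label{prop:chains}
Fix the parameters of site $i$, and extend $d_i$ to a path metric.
\begin{itemize}
\item[(a)]
$\P[X_u(i)\ne X_v(i)]=h_i(r_id_i(u,v))$, where $0\le h_i(s)\le\kappa s$ and
\[
h_i(s+t)-h_i(s)\ge\kappa^{-1}e^{-\kappa s}(1-e^{-t/\kappa})
\qquad\mbox{for all } s,t\ge0.
\]
\item[(b)]
The mutated edges are contained in a random set which includes the edges
independently, each with probability at most $\kappa gr_i$.
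\item[(c)]
If two events are determined by the letters of site $i$ on two paths that
are $\ell\ge1$ edges apart, then their covariance is at most
$\kappa e^{-r_if\ell/\kappa}$ in absolute value.
\end{itemize}
\end{Proposition}

Unless stated otherwise, constants depend only on $f,g$ and $\kappa$. An
event holds {\em with high probability} if its probability tends to $1$ as
$n\to\infty$, uniformly in $T$ and in the choice of the $Q_i$ and $d_i$.

\begin{Theorem}\label{thm:upper}
There are a constant $K$ and a randomized algorithm, both depending only on
$f,g$ and $\kappa$, such that for every $\nu$ there is a constant $K_\nu$
with the following property. Suppose that $k\ge K_\nu\log n$, and that some
$r=r(n)$ satisfies
\begin{equation}\label{eq:cond}
\frac{K\log k}{\log n}\le r\le\frac1K,
\qquad
k\,r\,\nu([r,2r])\ge K\log n .
\end{equation}
Then with high probability the algorithm outputs $T$ within $O(n^{1+Kr})$
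steps.
\end{Theorem}

Note that the algorithm is given neither $\nu$ nor $r$.

\medskip\noindent
{\bf Lower bounds and the light bulb problem.}
We use the decision version of the problem.

\begin{Definition}
In the {\em light bulb problem with correlation $\rho$} we have random
access to $N$ vectors of uniform $\pm1$ entries, with as many independent
coordinates as we wish. In the {\em null} case the vectors are independent.
In the {\em planted} case they are independent except for one unknown pair,
which has correlation $\rho$ in each coordinate. The task is to tell the two
cases apart with error probability at most $1/3$.
\end{Definition}

Hashing solves the problem in time $N^{2/(1+\rho)+o(1)}$ \cite{Dubiner}.
Fast matrix multiplication does better for small $\rho$
\cite{GValiant,KKK}. All algorithms known to us are consistent with the
following.

\begin{Hypothesis}
There is $c_0>0$ such that for no $\rho\in[1/2,1)$ can the problem be solved
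in time $O(N^{1+c_0(1-\rho)})$.
\end{Hypothesis}

We call $\nu$ {\em tame} if $\nu((0,s))=O(s^\alpha)$ as $s\to0$, for some
$\alpha>0$. Gamma, lognormal and finitely supported distributions are tame,
with or without an atom at $0$. Let
\[
\Psi(r)=r\int_{(0,r)}\log(r/s)\,\nu(ds).
\]
This quantity plays the role of $r\,\nu([r,2r])$ in the next theorem, which
does not use the hypothesis.

\begin{Theorem}\label{thm:lower}
Let $g\ge2f$, let $\nu$ be tame, and let $k=k(n)=n^{o(1)}$. Fix $r>0$ and
$\delta>0$, and suppose that
\begin{equation}\label{eq:lowercond}
f\,k\,\Psi(r)\le\frac{\log n}{100}
\end{equation}
for all large $n$. Suppose that in the CFN model with rate distribution
$\nu$, some algorithm reconstructs every sufficiently large tree with edge
lengths in $[f,g]$ from $k$ sites, in time $O(n^{1+\delta})$ and with
probability at least $2/3$. Then for every $\eps>0$ the light bulb problem
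with correlation $e^{-fr}$ can be solved in time $O(N^{1+\delta+\eps})$.
\end{Theorem}

For Gamma rates the two theorems match.

\begin{Theorem}\label{thm:gamma}
Let $\nu$ be a Gamma distribution with shape $\alpha$, possibly mixed with
an atom at $0$. There are positive constants $c,C,\lambda_0$, which may
depend on $\nu$, such that the following holds for
$k=\lceil\lambda\log n\rceil$.
\begin{itemize}
\item
If $\lambda_0\le\lambda\le(\log n/\log\log n)^{1+\alpha}$, then with high
probability $T$ is reconstructed in time
$O(n^{1+C\lambda^{-1/(1+\alpha)}})$. In particular $(\log n)^{2+\alpha}$
sites suffice for time $O(n\log^Cn)$.
\item
Assume the light bulb hypothesis and $g\ge2f$. For every fixed
$\lambda\ge\lambda_0$, no algorithm reconstructs all trees with probability
$2/3$ in time $O(n^{1+c\lambda^{-1/(1+\alpha)}})$, even in the CFN model
with $\nu$ known.
\end{itemize}
\end{Theorem}

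\begin{proof}
For $r\le1$, both $r\,\nu([r,2r])$ and $\Psi(r)$ are within constant factors
of $r^{1+\alpha}$. For the first claim take
$r=C'\lambda^{-1/(1+\alpha)}$. In the given range $\log k=O(\log\log n)$ and
$r\ge C'\log\log n/\log n$. Hence (\ref{eq:cond}) holds if $C'$, and then
$\lambda_0$, are large enough.

For the second claim take $r=c'\lambda^{-1/(1+\alpha)}$, with $c'$ so small
that (\ref{eq:lowercond}) holds and $fr\le1/2$. Then $\rho=e^{-fr}\ge1/2$
and $1-\rho\ge fr/2$. Apply Theorem \ref{thm:lower} with
$\delta=\eps=c_0fr/4$.
\end{proof}

We say that $\nu$ {\em has slow sites} if $\nu((0,r))>0$ for all $r>0$.

\begin{Theorem}\label{thm:dichotomy}
Let $k=n^{o(1)}$.
\begin{itemize}
\item
If $\nu$ has slow sites, then for every $\delta>0$, $O_{\nu,\delta}(\log n)$
sites suffice to reconstruct $T$ in time $O(n^{1+\delta})$. If in addition
$k/\log n\to\infty$, then $k$ sites suffice for time $n^{1+o(1)}$.
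\item
Assume the light bulb hypothesis, and let $g\ge2f$ and $\nu$ be tame. If
$\nu$ does not have slow sites, or if $k=O(\log n)$, then there is
$\delta>0$ such that no algorithm reconstructs all trees from $k$ sites with
probability $2/3$ in time $O(n^{1+\delta})$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $\nu$ has slow sites, then $\nu([r,2r])>0$ for arbitrarily small $r$. For
each such $r\le1/K$, condition (\ref{eq:cond}) holds once $n$ and $k/\log n$
are large. Since the algorithm does not depend on $r$, the first claim
follows. In the second claim, (\ref{eq:lowercond}) holds for a small enough
fixed $r$, either because $\Psi(r)=0$ or because $\Psi(r)\to0$ as $r\to0$.
\end{proof}

When $\nu$ does not have slow sites, the proof uses only that the light bulb
problem has no almost linear algorithm for one correlation $\rho=e^{-fr}$
with $\nu((0,r))=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
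\section{Medians and clusters of mutations}\label{sec:medians}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next we fix the parameters of the sites, and we
consider a set $S$ of $m$ sites whose rates lie in $[\sigma/A,A\sigma]$.
Here $A\ge1$ is a constant that will be specified in Section \ref{sec:slow}.
All sequences are restricted to $S$, and $H(x,y)$ denotes the fraction of
the sites of $S$ at which $x$ and $y$ differ.

By Proposition \ref{prop:chains}(a) there are constants $0<a\le1/2$ and
$b\ge1$ such that for all $i\in S$ and all vertices $u,v$,
\begin{equation}\label{eq:ab}
2a\min\{\sigma\ell(u,v),1\}\le\P[X_u(i)\ne X_v(i)]
\le\frac b2\,\sigma\ell(u,v).
\end{equation}
We set
\[
D=4b+1,\qquad R=\lceil(D+1)/a\rceil,\qquad\beta=\frac{a}{10(R+1)} .
\]
We assume that $\sigma\le\sigma_0$, where $\sigma_0$ is a small constant. In
particular we require $(D+1)\sigma_0<a$ and $A\sigma_0<1$.

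The {\em median} of three sequences has at each site the letter shared by at
least two of them, or the letter of the first if all three differ. The
median of three vertices is the unique vertex that lies on all three paths
between them.

The algorithm will take medians in an order that depends on the data, and
the errors in the three sequences may be strongly dependent. We therefore
confine all the errors to a set that does not depend on the algorithm. The
construction is similar to the merging of rectangles in bootstrap
percolation \cite{AL}.

\begin{Definition}
Fix a site $i$. Start with one {\em cluster} for each mutated edge,
consisting of that edge. As long as two clusters are at most $R$ edges
apart, replace them by the smallest subtree that contains both. (Use any
fixed rule to choose the pair.) A vertex is {\em bad at $i$} if it belongs
to a final cluster that contains at least two mutated edges.

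A sequence $z$ {\em represents} the vertex $v$ if $z(i)=X_v(i)$ at every
site $i\in S$ at which $v$ is not bad.
\end{Definition}

From now on a cluster means a final cluster. Distinct clusters are more than
$R$ edges apart. Each merge adds at most $R$ edges, so a cluster with $w$
mutated edges has at most $(R+1)w$ edges.

\begin{Lemma}\label{lem:median}
Suppose that $z_1,z_2,z_3$ represent $u_1,u_2,u_3$, and that these vertices
are pairwise at most $R$ edges apart. Then the median of $z_1,z_2,z_3$
represents the median $v$ of $u_1,u_2,u_3$.
\end{Lemma}

\begin{proof}
Fix a site $i$. The paths from $v$ to $u_1,u_2,u_3$ are edge disjoint. Call
the $j$th path {\em dirty} if it contains a mutated edge or if $u_j$ is bad.
If it is not dirty, then $z_j(i)=X_{u_j}(i)=X_v(i)$. So it suffices to show
that if two paths are dirty, then $v$ is bad.

For each of two dirty paths choose a witness, which is a mutated edge or a
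bad endpoint. The two witnesses lie on a path of at most $R$ edges, so they
belong to the same cluster. This cluster is connected, and therefore it
contains $v$. It contains at least two mutated edges, since either one
witness is a bad vertex or the witnesses are two distinct mutated edges.
\end{proof}

\begin{Lemma}\label{lem:bad}
If $\sigma_0$ is small enough, then for every $v$ and every $i\in S$ the
probability that $v$ is bad at $i$ is at most $\beta\sigma/2$.
\end{Lemma}

\begin{proof}
If $v$ is bad, then for some $w\ge2$ there is a subtree containing $v$ with
at most $(R+1)w$ edges, $w$ of which are mutated. A subtree with $j$ edges
that contains $v$ is traced by a walk of length $2j$ from $v$, so there are
at most $9^j$ such subtrees. Each has $2^j$ sets of edges. By Proposition
\ref{prop:chains}(b) the probability is at most
\[
\sum_{w\ge2}18^{(R+1)w+1}(\kappa gA\sigma)^w=O(\sigma^2).
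\qedhere
\]
\end{proof}

\begin{Definition}
The pair $(S,\sigma)$ is {\em typical} if every vertex is bad at no more
than $\beta\sigma m$ sites of $S$, and for all vertices $u,v$,
\begin{equation}\label{eq:typical}
a\min\{\sigma\ell(u,v),1\}\le H(X_u,X_v)\le b\,\sigma\ell(u,v).
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:typical}
There is a constant $K_0$ such that if $\sigma m\ge K_0\log n$, then
$(S,\sigma)$ is typical with probability at least $1-n^{-3}$.
\end{Lemma}

\begin{proof}
There are $O(n^2)$ conditions, and each concerns a sum of $m$ independent
indicators. By (\ref{eq:ab}) and Lemma \ref{lem:bad}, each holds in
expectation with a factor of $2$ to spare. Each nontrivial threshold is at
least $\beta\sigma m$. By the Chernoff bound, each condition fails with
probability at most $e^{-\beta\sigma m/8}$.
\end{proof}

If $(S,\sigma)$ is typical, a sequence that represents $v$ is within
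$\beta\sigma$ of $X_v$. The next lemma is immediate from this,
(\ref{eq:typical}) and the choice of constants.

\begin{Lemma}\label{lem:distances}
Let $(S,\sigma)$ be typical, and let $z,z'$ represent $u,u'$.
\begin{itemize}
\item[(a)] If $u=u'$, then $H(z,z')<a\sigma/2$.
\item[(b)] If $u\ne u'$, then $H(z,z')>(a/2)\min\{\sigma\ell(u,u'),1\}$.
\item[(c)] If $\ell(u,u')\le4$, then $H(z,z')\le D\sigma$.
\item[(d)] If $H(z,z')\le D\sigma$, then $\ell(u,u')\le R$.
\end{itemize}
\end{Lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Building the tree from medians}\label{sec:build}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the following.

\begin{Theorem}\label{thm:build}
Suppose that $(S,\sigma)$ is typical and that $1/\log n\le\sigma\le\sigma_0$.
There is a randomized algorithm which, given $\sigma$ and the leaf sequences
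on $S$, with high probability outputs $T$ within
$O(n^{1+O(\sigma)}\,m\log^3n)$ steps.
\end{Theorem}

Call two sequences {\em neighbors} if their distance is at most $D\sigma$.
The algorithm keeps a list, which is initially empty, and a
first-in-first-out queue, which initially holds the leaf sequences. While
the queue is not empty, it does the following.
\begin{itemize}
\item
Remove the first sequence $z$ from the queue and find its neighbors in the
list.
\item
If one of them is at distance less than $a\sigma/2$ from $z$, discard $z$.
\item
Otherwise add $z$ to the list. For every two of the neighbors found that are
also neighbors of each other, append their median with $z$ to the queue. The
pairs are taken in the order of the list.
\end{itemize}
The output is a minimum spanning tree of the neighbor graph on the final
list, with weights $H$. We first analyze the algorithm assuming that
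neighbors are found exactly.

\begin{Lemma}\label{lem:closure}
The algorithm processes $O(n)$ sequences. The final list consists of one
representative of each vertex of $T$.
\end{Lemma}

\begin{proof}
Each leaf sequence represents its leaf. By Lemma \ref{lem:distances}(d),
Lemma \ref{lem:median} and induction, every sequence in the queue represents
a vertex. By Lemma \ref{lem:distances}(a) and (b), this vertex is unique,
and the sequence is added to the list exactly when the vertex is not yet
represented there. So at most $2n-2$ sequences are added, starting with the
$n$ leaf sequences. Each has $O(1)$ neighbors by Lemma
\ref{lem:distances}(d), and so creates $O(1)$ medians.

Call a vertex {\em known} if it is represented in the final list. If three
known vertices are pairwise at most $4$ edges apart, then their median is
known. Indeed, by Lemma \ref{lem:distances}(c), the median of their
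representatives entered the queue when the last of the three was added.

Suppose that some vertex is not known, and let $U$ be a connected component
of such vertices. All vertices of $U$ have degree $3$ in $T$. If $U=\{v\}$,
then $v$ is the median of the three known vertices adjacent to it, a
contradiction. Otherwise take a longest path in $U$. Let $v$ be an end of
this path and let $p$ be the next vertex. The other two vertices $u_1,u_2$
adjacent to $v$ are known. Let $s$ be a vertex adjacent to $p$ that is not
on the path. If $s$ is known, put $u_3=s$. If not, let $u_3\ne p$ be
adjacent to $s$; then $u_3$ is known, since the path is longest. The
vertices $u_1,u_2,u_3$ are pairwise at most $4$ edges apart and their median
is $v$, again a contradiction.
\end{proof}

\begin{Lemma}\label{lem:mst}
The minimum spanning tree of the neighbor graph is $T$.
\end{Lemma}

\begin{proof}
Write $z_v$ for the representative of $v$. By Lemma
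\ref{lem:distances}(c), the graph contains all the edges of $T$. Let
$\{z_u,z_v\}$ be any other edge of the graph, so that
$2\le\ell(u,v)\le R$. It suffices to show that it is strictly heavier than
every edge $\{x,y\}$ of the path from $u$ to $v$ in $T$.

Let $\{x',y'\}$ be another edge of this path. At all but
$(R+1)\beta\sigma m$ sites, no vertex of the path is bad. At such a site the
path has at most one mutated edge, since two would lie in the same cluster.
Hence
\[
H(X_u,X_v)\ge H(X_x,X_y)+H(X_{x'},X_{y'})-2(R+1)\beta\sigma .
\]
Using $H(X_{x'},X_{y'})\ge a\sigma$, we obtain
\[
H(z_u,z_v)-H(z_x,z_y)\ge\bigl(a-2(R+1)\beta-4\beta\bigr)\sigma>0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:build}]
It remains to find neighbors quickly. We use the hashing scheme of
\cite{IM}, as in \cite{BT}. Let $t=\lceil(4/a)\log n\rceil$ and
$J=\lceil5e^{2D\sigma t}\log n\rceil$, so that $J=O(n^{O(\sigma)}\log n)$.
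We keep $J$ independent tables. Each table chooses $t$ sites of $S$
uniformly with replacement, and stores the members of the list in a trie
according to their letters at these sites. To search for the neighbors of
$z$, we compute its distance to every sequence that has the same key as $z$
in some table.

Consider the run of the algorithm with exact search. It is determined by the
data, so it is independent of the tables. Two sequences $z,z'$ have the same
key in a given table with probability $(1-H(z,z'))^t$. For neighbors this is
at least $e^{-2D\sigma t}$, since $D\sigma\le1/2$. A given neighbor is
therefore missed by all the tables with probability at most $n^{-5}$. Thus
with high probability the run with hashing coincides with the exact run.

There are at most $3\cdot2^{\ell-1}$ vertices at $\ell$ edges from a given
vertex. By Lemma \ref{lem:distances}(b) and $\sigma\log n\ge1$, the expected
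number of sequences found in one table by one search of the exact run is at
most
\[
1+\sum_{1\le\ell\le1/\sigma}3\cdot2^{\ell-1}e^{-a\sigma\ell t/2}
+2ne^{-at/2}
\le1+\sum_{\ell\ge1}3\cdot2^{\ell-1}e^{-2\ell}+\frac2n=O(1).
\]
The expected cost of all the searches and insertions is thus $O(nJ(t+m))$.
By Markov's inequality, with high probability the cost is at most $\log n$
times this. The neighbor graph has $O(n)$ edges, so its minimum spanning
tree is found in time $O(n\log n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finding slow sites}\label{sec:slow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{thm:upper}. As in \cite{MosselRoch}, we estimate
the rate of a site by how often it differs on close pairs of leaves. We
cannot afford to compare all pairs, so we work with a small sample.

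We assume the conditions of the theorem, with $K$ and $K_\nu$ large. In
particular $\log n\le k\le n^{1/K^2}$. Let
\[
M=\lceil(k\log n)^4\rceil,\qquad R_0=\lceil(8g+1)/f\rceil .
\]
Split the sites into two halves. Draw $2nM$ independent uniform pairs of
distinct leaves, and {\em select} the $M$ pairs with the smallest Hamming
distance on the first half.

\begin{Lemma}\label{lem:pairs}
With high probability every selected pair is joined by a path of at most
$R_0$ edges, and any two of these paths are more than $\frac12\log n$ edges
apart.
\end{Lemma}

\begin{proof}
A walk around $T$ visits the leaves in a cyclic order and has length less
than $4n$. Hence at least $n/2$ pairs of leaves are at most $8$ edges apart.
A uniform pair is of this kind with probability at least $1/n$, so with high
probability the sample contains $M$ such pairs.

For a pair at most $8$ edges apart we have $d_i(u,v)\le8g$ at every site.
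For a pair more than $R_0$ edges apart we have $d_i(u,v)\ge8g+1$. By
Proposition \ref{prop:chains}(a), given the parameters, the expected Hamming
distance of the second pair exceeds that of the first by at least
\[
\sum_i\kappa^{-1}e^{-8\kappa gr_i}(1-e^{-r_i/\kappa}),
\]
where the sum is over the first half. The terms are bounded, independent and
identically distributed, and their mean is positive. So with high
probability the sum is at least $c_\nu k$, for some $c_\nu>0$. By
Hoeffding's inequality, if $K_\nu$ is large, then with high probability all
Hamming distances between leaves are within $c_\nu k/3$ of their
expectations. This proves the first claim.

There are $O(n)$ pairs of leaves at most $R_0$ edges apart. For each of
them, $O(\sqrt n)$ such pairs have their path within $\frac12\log n$ edges
of its path. So the probability that two of the sampled pairs are in this
position is
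$O\bigl((nM)^2\cdot n^{-1}\cdot n^{-3/2}\bigr)=O(M^2/\sqrt n)=o(1)$.
\end{proof}

We now condition on the parameters of all the sites, on the first half of
the alignment and on the sample, and we assume the conclusion of Lemma
\ref{lem:pairs}. The sites of the second half remain independent, with their
original laws. For such a site $i$, let the {\em score} $s_i$ be the
fraction of the selected pairs that differ at $i$, and let $\mu_i=\E s_i$.
By Proposition \ref{prop:chains}(a) there is a constant
$A_0\ge\max\{1,\kappa gR_0\}$ such that
\begin{equation}\label{eq:mu}
\min\{r_i,1\}/A_0\le\mu_i\le A_0r_i .
\end{equation}
We take $A=4A_0$ in Section \ref{sec:medians}. This fixes $\sigma_0$ and
$K_0$, and we may assume that $\sigma_0$ is a power of $2$. Let $\sigma_1$
be the smallest power of $2$ that is at least $K_1\log k/\log n$, where
$K_1=\max\{1,32\kappa A_0/f\}$, and let $\eta=1/(10k\log n)$.

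\begin{Lemma}\label{lem:scores}
With high probability, every site $i$ of the second half satisfies
$|s_i-\mu_i|\le\eta$ or $\max\{s_i,\mu_i\}<\sigma_1$.
\end{Lemma}

\begin{proof}
Suppose first that $A_0r_i>\sigma_1/2$. By Proposition \ref{prop:chains}(c)
and Lemma \ref{lem:pairs}, the events that two selected pairs differ at $i$
have covariance at most
\[
\kappa\exp\Bigl(-\frac{\sigma_1f\log n}{4\kappa A_0}\Bigr)
\le\kappa k^{-8}=O(1/M).
\]
Hence $s_i$ has variance $O(1/M)$, and $|s_i-\mu_i|>\eta$ with probability
$O(1/(M\eta^2))$.

Now suppose that $A_0r_i\le\sigma_1/2$, so that $\mu_i\le\sigma_1/2$. The
selected paths are disjoint. By Proposition \ref{prop:chains}(b), $s_i$ is
at most an average of $M$ independent indicators, each of mean at most
$\kappa gR_0r_i\le\sigma_1/2$. Since $\eta<\sigma_1/2$, we have
$s_i\ge\sigma_1$ with probability $O(1/(M\eta^2))$.

The lemma follows by a union bound, since $k/(M\eta^2)=o(1)$.
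\end{proof}

We will choose the set $S$ using the same letters from which we then build
the tree. To control this dependence we cut only at gaps between the scores.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For each power of two $\sigma\in[\sigma_1,2\sigma_0]$, choose a point
$\tau(\sigma)\in[\sigma,2\sigma)$ at distance more than $\eta$ from all the
scores. This is possible since $2k\eta<\sigma_1$. For $\sigma\le\sigma_0$
let
\[
S(\sigma)=\{i:\tau(\sigma)<s_i<\tau(2\sigma)\}.
\]
The algorithm takes the smallest $\sigma$ with
$\sigma|S(\sigma)|\ge K_0\log n$, and applies Theorem \ref{thm:build} to
$(S(\sigma),\sigma)$.

By Lemma \ref{lem:scores}, with high probability $s_i$ and $\mu_i$ lie
strictly on the same side of every cut point, for every $i$. Then
\[
S(\sigma)=\{i:\tau(\sigma)<\mu_i<\tau(2\sigma)\}.
\]
By (\ref{eq:mu}) and $A\sigma_0<1$, the rates in $S(\sigma)$ lie in
$[\sigma/A,A\sigma]$. The numbers $\mu_i$ do not depend on the letters of
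the second half, and there are at most $k^2$ nonempty sets of the form
$\{i:\mu_i\in I\}$ with $I$ an interval. There are $O(\log n)$ values of
$\sigma$. By a union bound, with high probability every pair formed from
such a set and such a $\sigma$, and meeting the assumptions of Lemma
\ref{lem:typical}, is typical. In particular the pair chosen by the
algorithm is typical.

Next we show that a suitable $\sigma$ exists and is $O(r)$. By
(\ref{eq:cond}) and the Chernoff bound, with high probability the second
half has at least $K\log n/(4r)$ sites with rates in $[r,2r]$. For these
sites $\mu_i\in[r/A_0,2A_0r]$. If $K$ is large, this interval is contained
in $(2\sigma_1,\sigma_0)$. The sites therefore belong to the sets
$S(\sigma)$ with $r/(4A_0)\le\sigma\le2A_0r$, of which there are at most
$\log_2(16A_0^2)$. For one of them,
\[
\sigma|S(\sigma)|\ge\frac{K\log n}{16A_0\log_2(16A_0^2)}\ge K_0\log n .
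\]
So the algorithm chooses some $\sigma$ with $1/\log n\le\sigma\le2A_0r$, and
by Theorem \ref{thm:build} it outputs $T$ with high probability.

Selecting the pairs and the sites takes time $n(k\log n)^{O(1)}$. The total
time is therefore $O(n^{1+O(r)}(k\log n)^{O(1)})$, where the constants do
not depend on $K$. By (\ref{eq:cond}), $k\log n\le k^2\le n^{2r/K}$. Hence
the time is $O(n^{1+Kr})$ if $K$ is large.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for reversible chains}\label{app:chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Proposition \ref{prop:chains}. Write $Q=Q_i$. Let
$\phi_0=1,\phi_1,\ldots$ be an orthonormal basis of $L^2(\pi)$ with
$-Q\phi_j=\gamma_j\phi_j$. Then
\[
e^{sQ}(x,y)=\pi(y)\sum_je^{-\gamma_js}\phi_j(x)\phi_j(y).
\]
It follows that
\[
h_i(s)=\sum_{j\ge1}w_j(1-e^{-\gamma_js}),\qquad
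w_j=\sum_x\pi(x)^2\phi_j(x)^2 .
\]
The weights are nonnegative and
$\sum_{j\ge1}w_j=1-\sum_x\pi(x)^2\in[1/\kappa,1]$. Since
$\gamma_j\in[1/\kappa,\kappa]$ for $j\ge1$, this gives (a).

The diagonal entries of $-Q$ are at most its largest eigenvalue, and so at
most $\kappa$. We may therefore run the chain by placing independent Poisson
numbers of events on the edges, with means $\kappa r_id_i(e)$, and applying
the stochastic matrix $I+Q/\kappa$ at each event. An edge with no event is
not mutated. This gives (b).

For (c), let $u$ and $v$ be the closest vertices of the two paths, and let
$s=r_id_i(u,v)\ge r_if\ell$. By the Markov property, the absolute value of
the covariance is at most the largest total variation distance between
$e^{sQ}(x,\cdot)$ and $\pi$. By the expansion above and the Cauchy--Schwarz
inequality, this is at most $\frac12\sqrt\kappa\,e^{-s/\kappa}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
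\section{Lower bounds}\label{app:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm:lower}. We place the $N$ vectors
at distant points of a random tree and run the reconstruction algorithm. In
the null case it returns our tree. In the planted case the correlated pair
acts as an extra edge, which closes a long cycle. The extra edge is
atypical, since the slow sites mutate on it as if their rate were $r$.
However, under (\ref{eq:lowercond}) some true edge of the cycle is atypical
in the same way, and the algorithm cannot tell which of the two to leave
out.

Let $\rho=e^{-fr}$. Fix a small $\eps'\in(0,1/2)$ and let
$L=\lceil N^{\eps'}\rceil$.

\subsection{The tree}

A {\em block} consists of a central vertex with three arms. Along each arm
there are $L$ vertices, each carrying a pendant leaf, then a vertex called a
{\em port}, and then a final leaf. All edges have length $f$. We take $N-2$
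blocks, with distinct labels on all their leaves and ports. The number of
leaves is $n=3(N-2)(L+1)$, and we put $k=k(n)$.

A {\em link} is an edge of length $f$ between two ports. A {\em skeleton} is
a set of links that uses each port at most once and joins the blocks into a
tree. It has $N-3$ links and leaves $N$ ports {\em free}. Suppressing the
free ports, which have degree $2$, gives a binary tree $T$ with edge lengths
in $\{f,2f\}\subset[f,g]$. Skeletons with different sets of free ports give
different trees, since a port is free exactly when the last two leaves of
its arm have a common adjacent vertex in $T$.

We choose a uniform skeleton, and a uniform bijection between the $N$
vectors and its free ports. Equivalently, we choose a uniform binary tree
whose leaves are labeled by the vectors, and assign the blocks to its
internal vertices and the ports to their incident edges uniformly at random.
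This can be done in almost linear time, by inserting the leaves one by one
into uniformly chosen edges.

\begin{Lemma}\label{lem:long}
For any two given vectors, with probability $1-o(1)$ the path between their
ports contains at least $N^{1/3}$ links.
\end{Lemma}

\begin{proof}
Put $B=N-2$. The binary trees in which the path between two given leaves has
$j$ internal vertices correspond to the ordered forests of $j$ rooted binary
trees on $B$ labeled leaves. By \cite{CHPSW} (see also
\cite[Chapter 2]{SempleSteel}), the number of these forests is $ja_j$, where
\[
a_j=\frac{(2B-j-1)!}{(B-j)!\,2^{B-j}} .
\]
We have $a_{j+1}/a_j=2(B-j)/(2B-j-1)\le1$ and $a_1=(2B-3)!!$. There are
$(2B-1)!!$ trees in all. So the path has $j$ internal vertices, and hence
$j-1$ links, with probability at most $j/(2B-1)$. Summing over
$j\le N^{1/3}+1$ gives $O(N^{-1/3})$.
\end{proof}

\subsection{The sequences}

Draw the rates $r_1,\ldots,r_k$ from $\nu$. At each site of rate $0$, give
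all the leaves one uniformly chosen letter. We ignore these sites from now
on. For the other sites let
\[
\theta_i=e^{-fr_i},\qquad\theta_i'=e^{-f\max\{r_i,r\}}\le\rho .
\]
We generate the sequences as follows, making all choices independently.
\begin{itemize}
\item
The two ports of each link get uniform sequences with correlation $\theta_i$
at site $i$.
\item
Each free port gets its vector, with coordinate $i$ multiplied by a random
sign of mean $(\theta_i'/\rho)^{1/2}$.
\item
In each block, the remaining letters are drawn from the CFN model on that
block, conditioned on the sequences at its three ports.
\end{itemize}
This takes time $O(nk)$. We run the reconstruction algorithm on the leaf
sequences for $O(n^{1+\delta})$ steps, and call the run a {\em success} if
it outputs $T$.

\begin{Lemma}\label{lem:null}
In the null case the probability of success is at least $2/3-o(1)$.
\end{Lemma}

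\begin{proof}
In the CFN model on the tree with the ports retained, the density of the
letters $x_v$ at site $i$ with respect to the uniform measure is
$\prod_{\{u,v\}}(1+\theta_ix_ux_v)$, the product being over the edges.
Averaging over the vertices other than the ports gives the density
\[
\prod_{\mbox{\scriptsize links }\{u,v\}}(1+\theta_ix_ux_v)
\prod_{\mbox{\scriptsize blocks}}
\bigl(1+\theta_i^{2L+2}(xx'+xx''+x'x'')\bigr),
\]
where $x,x',x''$ are the letters at the ports of the block. In the null case
our construction has the first product as its density, and it has the
correct conditional law given the ports.

Since $\nu$ is tame and $k=N^{o(1)}$, with probability $1-o(1)$ no rate lies
in $(0,N^{-\eps'/2})$. Then $\theta_i^{L}\le\exp(-fN^{\eps'/2})$ for all
$i$, and the product over all blocks and all sites is uniformly $1+o(1)$.
Hence, given $T$, our leaf sequences are within $o(1)$ in total variation of
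an alignment on $T$.
\end{proof}

\begin{Lemma}\label{lem:planted}
In the planted case the probability of success is at most $1/2+1/25+o(1)$.
\end{Lemma}

\begin{proof}
The correlated vectors occupy a uniform pair of free ports, and the
sequences at these ports have correlation $\theta_i'$ at site $i$. Join the
two ports by a {\em false link}. Together with the skeleton it forms a graph
$G$ with exactly one cycle.

The {\em pattern} of a link is the set of sites at which its two ends
differ. Given the rates, let $P$ be the law of the pattern of a true link,
and let $P'$ be that of the false link. Site $i$ belongs to the pattern with
probability $p_i=(1-\theta_i)/2$ under $P$, and $p_i'=(1-\theta_i')/2$ under
$P'$. These are equal if $r_i\ge r$. If $r_i<r$, then $p_i'\le fr/2$, and by
concavity $1\le p_i'/p_i\le r/r_i$. Therefore every pattern $\xi$ satisfies
\[
\frac{P'(\xi)}{P(\xi)}\le e^{Z(\xi)},\qquad\mbox{where }\
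Z(\xi)=\sum_{i\in\xi,\ r_i<r}\log(r/r_i)\ge0 .
\]
Call $\xi$ {\em moderate} if $Z(\xi)\le\frac14\log N$. Averaging also over
the rates, the mean of $Z$ for the false link is at most $fk\Psi(r)/2$. For
large $N$ we have $n\le N^2$, so by (\ref{eq:lowercond}) this mean is at
most $\frac1{100}\log N$. By Markov's inequality, the pattern of the false
link is moderate with probability at least $24/25$.

We now {\em mark} some of the links, for the analysis only. The false link
is marked if its pattern is moderate. A true link with a moderate pattern
$\xi$ is marked with probability $N^{-1/4}P'(\xi)/P(\xi)\le1$, independently
of the other links. No other link is marked. Thus for moderate $\xi$, given
the rates,
\begin{equation}\label{eq:marks}
\P[\mbox{the link is marked and has pattern }\xi]=
\begin{cases}
P'(\xi)&\mbox{for the false link},\\
N^{-1/4}P'(\xi)&\mbox{for a true link}.
\end{cases}
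\end{equation}
Let $p$ be the $P'$-probability of a moderate pattern. If the cycle has at
least $N^{1/3}$ true links, then the probability that the false link is the
only marked link of the cycle is at most
\[
p\,(1-pN^{-1/4})^{N^{1/3}}\le p\exp(-pN^{1/12})\le N^{-1/12}.
\]
By Lemma \ref{lem:long}, with probability at least $24/25-o(1)$ both the
false link and some other link of the cycle are marked.

Condition on this event, on the rates, on $G$, on the marks and on all the
sequences, but not on which link is false. We claim that the false link is
uniformly distributed among the marked links of the cycle. Deleting any link
of the cycle gives a skeleton, and all pairs consisting of a skeleton and
two of its free ports are equally likely. By (\ref{eq:marks}), the
likelihood of the marks and of the port sequences is the same whichever
marked link is the false one. Finally, the conditional law of the other
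sequences given the port sequences does not depend on the skeleton. This
proves the claim.

Different choices of the false link give different sets of free ports, and
so different trees $T$. The input of the algorithm is fixed by the
conditioning. Hence the conditional probability of success is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Repeat the experiment a large constant number of times, with fresh
randomness and fresh coordinates of the vectors. Answer ``null'' if more
than $60\%$ of the runs succeed. By Lemmas \ref{lem:null} and
\ref{lem:planted}, the answer is correct with probability at least $2/3$ for
large $N$. Since $n=O(N^{1+\eps'})$ and $k=n^{o(1)}$, the total time is
$O(N^{(1+\eps')(1+\delta)})$. This is $O(N^{1+\delta+\eps})$ if $\eps'$ is
small enough.
\end{proof}

\end{document}
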